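\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FR}{\mathcal{FR}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\gen}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\subjclass[2020]{20M10, 20M18, 20M05}
\keywords{expansion, restriction monoid, inverse monoid, Munn representation, partial action, premorphism}

\title[Expansions and the Munn representation]{Two-sided expansions of monoids via the Munn representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

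\begin{document}

\begin{abstract}
Kudryavtseva proved that, for every monoid $M$ and every set $R$ of admissible identities, the universal two-sided restriction monoid $\FR_R(M)$ is a partial action product of $M$ and the idempotent semilattice of the universal inverse monoid $\FI_R(M)$. We give a short, self-contained proof of this theorem in its full generality. Earlier proofs define a map by recursion on words and check that it respects the defining relations of $\FI_R(M)$. We replace this construction by one observation: the Munn representation of $\FR_R(M)$ separates projections and, since its values lie in an inverse monoid, factors through $\FI_R(M)$.
\end{abstract}

\maketitle

\section{Introduction}

The {\em prefix expansion} of a group $G$, due to Birget and Rhodes \cite{BR89} (see also Szendrei \cite{Sz}), is the inverse monoid whose actions correspond to the partial actions of $G$ \cite{Exel,KL}. Kudryavtseva \cite{Kud} carried this universal property over to an arbitrary monoid $M$. A set $R$ of {\em admissible identities} selects a class of premorphisms defined on $M$, and this class has a universal two-sided restriction monoid $\FR_R(M)$ and a universal inverse monoid $\FI_R(M)$. Her main result \cite[Theorem~6.7]{Kud}, stated below as Theorem~\ref{th:main}, is a canonical isomorphism
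$$
\FR_R(M)\simeq E(\FI_R(M))\rtimes M.
$$
It contains the description of the free restriction monoid found by Fountain, Gomes and Gould \cite{FGG09}.

The difficulty is to show that adjoining inverses does not identify distinct projections of $\FR_R(M)$. In \cite{Kud} this is done by building an inverse map. Following an idea from \cite{FGG09}, a projection $D_u$ is attached, by recursion, to each word $u$ in the generators and their formal inverses. The map $u\mapsto D_u$ is shown to respect, in turn, the relations of the free inverse monoid, the premorphism relations and the relations coming from $R$, the last of these after the identities have been put into a normal form. Several inductive lemmas on the elements $D_u$ are needed along the way, and again to verify that the resulting map is a morphism. The closest later work known to us is by Kudryavtseva and Lemut Furlani \cite[Sections~3 and~4]{KLF}. They streamline this method and extend the isomorphism of semilattices to arbitrary presentations. Their argument also rests on the recursion for $D_u$ and on its compatibility with the relations.

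In this paper we show that no inverse map has to be built. The {\em Munn representation} maps $\FR_R(M)$ into an inverse monoid and is injective on projections. By the universal property of $\FI_R(M)$, it factors through the canonical morphism $\psi\colon\FR_R(M)\to\FI_R(M)$. So $\psi$ is injective on projections too. This argument never looks at the form of the identities in $R$, and the rest of the proof takes a few lines. We use neither the structure theorem for proper restriction semigroups \cite{CG} nor any property of free inverse monoids. Even the fact that $E(\FI_R(M))\rtimes M$ is a restriction monoid is obtained as a by-product.

The Munn representation itself is well known. It is due to Munn \cite{Munn} for inverse semigroups; for restriction semigroups see Fountain, Gomes and Gould \cite{FGG99} and Jones \cite[Section~2.1]{Jones}. It also appears in \cite{Kud}, where it serves to describe the partial actions involved. Our contribution is to use it in place of the map $u\mapsto D_u$. The two easier steps, surjectivity in Proposition~\ref{prop:proj} and Lemma~\ref{lem:below}, are condensed forms of arguments in \cite[Proposition~7.10 and Lemma~5.3]{Kud}. All three ingredients are proved here in full.

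Section~\ref{s:prelim} contains the definitions and the Munn representation. We state the theorem in Section~\ref{s:main} and prove it in Section~\ref{s:proof}. In Section~\ref{s:special} we specialize to submonoids of groups and to free monoids.

\section{Preliminaries}\label{s:prelim}

\subsection{Restriction monoids}
By a {\em restriction monoid} we mean a monoid $S$ with unary operations $^+$ and $^*$ subject to the identities
\begin{gather*}
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad xy^+=(xy)^+x,\quad (x^+)^*=x^+,\\
xx^*=x,\quad x^*y^*=y^*x^*,\quad (xy^*)^*=x^*y^*,\quad x^*y=y(xy)^*,\quad (x^*)^+=x^*.
\end{gather*}
Morphisms and generation refer to the signature $(\cdot\,,{}^*,{}^+,1)$, unless we say otherwise.

We need only the following elementary consequences of the axioms (see, e.g., \cite{Gould} or \cite[Section~2]{Jones}). The elements $s^+$, or equivalently the elements $s^*$, are the {\em projections} of $S$. They are fixed by both unary operations and form a semilattice $P(S)$ with top element $1$. For $s,t\in S$ and $e\in P(S)$ we have
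\begin{gather}
(es)^+=es^+,\qquad (se)^*=s^*e,\label{eq:proj}\\
(st)^+=(st^+)^+,\qquad (st)^*=(s^*t)^*.\label{eq:prod}
\end{gather}
The {\em natural partial order} is given by any of the equivalent conditions
\begin{equation}\label{eq:order}
s\leq t \iff s\in P(S)t \iff s\in tP(S) \iff s=s^+t \iff s=ts^*.
\end{equation}
It is compatible with the operations and is preserved by morphisms. For $e\in P(S)$ we write $e^{\downarrow}=eP(S)$ for the set of elements below $e$.

Every monoid becomes a restriction monoid on setting $s^+=s^*=1$. Every inverse monoid $T$ becomes one on setting $s^+=ss^{-1}$ and $s^*=s^{-1}s$. In the latter case $P(T)$ is the semilattice $E(T)$ of idempotents, and
\begin{equation}\label{eq:conj}
(se)^+=ses^{-1},\qquad (es)^*=s^{-1}es \qquad (s\in T,\ e\in E(T)).
\end{equation}
In the inverse monoid $\mathcal{I}(Y)$ of partial bijections of a set $Y$, composed from right to left, $\gamma^*$ and $\gamma^+$ are the identity maps on $\dom\gamma$ and $\ran\gamma$, respectively.

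\subsection{Premorphisms and admissible identities}
The definitions in this subsection are those of \cite{Kud}. A map $\varphi$ from a monoid $M$ to a restriction monoid is a {\em premorphism} if $\varphi(1)=1$ and $\varphi(m)\varphi(n)\leq\varphi(mn)$ for all $m,n\in M$.

Fix a set $X$. An {\em identity} is a formal equality $p(w_1,\dots,w_k)=q(w_1,\dots,w_k)$ of $(\cdot\,,{}^*,{}^+,1)$-terms whose variables $w_i$ are elements of the free monoid $X^*$. The map $\varphi$ {\em satisfies} it if
$$
p(\varphi h(w_1),\dots,\varphi h(w_k))=q(\varphi h(w_1),\dots,\varphi h(w_k))
$$
for every monoid morphism $h\colon X^*\to M$. An identity is {\em admissible} if it is satisfied by every monoid morphism from a monoid to a restriction monoid.

Let $R$ be a set of admissible identities. We call a premorphism satisfying all members of $R$ an {\em $R$-premorphism}. Since morphisms preserve the order and the values of terms, an $R$-premorphism followed by a morphism is again an $R$-premorphism.

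\begin{definition}
The restriction monoid $\FR_R(M)$ is presented by the generators $\gen{m}$, $m\in M$, and the relations which state that $m\mapsto\gen{m}$ is an $R$-premorphism. (By \eqref{eq:order}, the inequalities involved can be written as equalities.) The inverse monoid $\FI_R(M)$ is given by the same presentation in the variety of inverse monoids, with generators denoted by $[m]$, $m\in M$.
\end{definition}

Thus every $R$-premorphism from $M$ to a restriction monoid extends to a morphism defined on $\FR_R(M)$, and every $R$-premorphism from $M$ to an inverse monoid extends to a morphism of inverse monoids defined on $\FI_R(M)$. The map $m\mapsto[m]$ is an $R$-premorphism and, by admissibility, so is $\mathrm{id}_M$. They extend to morphisms
$$
\psi\colon\FR_R(M)\to\FI_R(M),\ \ \gen{m}\mapsto[m],
\qquad
\pi\colon\FR_R(M)\to M,\ \ \gen{m}\mapsto m.
$$
Note that $\pi$ sends every projection to $1$.

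\subsection{The Munn representation}
The next lemma is known \cite{FGG99,Jones}. The proof we include uses the factorization into trace products familiar from the work of Lawson \cite{Lawson}.

\begin{lemma}\label{lem:munn}
For every restriction monoid $S$ there is a morphism $\alpha\colon S\to\mathcal{I}(P(S))$, $s\mapsto\alpha_s$, which is injective on $P(S)$.
\end{lemma}

\begin{proof}
An element $u\leq s$ is determined by either of $u^*$ and $u^+$, because $u=su^*=u^+s$. Hence
$$
\alpha_s\colon u^*\mapsto u^+\qquad (u\leq s)
$$
is a partial bijection of $P(S)$. By \eqref{eq:proj} and \eqref{eq:order}, its domain is $(s^*)^{\downarrow}$ and its range is $(s^+)^{\downarrow}$. For a projection $e$, the map $\alpha_e$ is the identity on $e^{\downarrow}$. So $\alpha$ is injective on $P(S)$ and preserves $^*$, $^+$ and $1$.

The composite $\alpha_s\alpha_t$ consists of the assignments $v^*\mapsto u^+$, where $u\leq s$, $v\leq t$ and $u^*=v^+$. For such $u$ and $v$ we have $uv\leq st$ and, by \eqref{eq:prod}, $(uv)^*=v^*$ and $(uv)^+=u^+$. Conversely, every $w\leq st$ is a product of this kind. Indeed, $w=at$ with $a=w^+s\leq s$, and the elements $u=at^+\leq s$ and $v=a^*t\leq t$ satisfy $uv=w$ and $u^*=a^*t^+=v^+$. Therefore $\alpha_s\alpha_t=\alpha_{st}$.
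\end{proof}

\section{The main result}\label{s:main}

From now on $M$ is a monoid and $R$ is a set of admissible identities. We abbreviate
$$
F=\FR_R(M),\qquad U=\FI_R(M),\qquad E=E(U).
$$
Define operations on the set $E\times M$ by
\begin{equation}\label{eq:ops}
(e,m)(f,n)=(e([m]f)^+,mn),\quad (e,m)^*=((e[m])^*,1),\quad (e,m)^+=(e,1),
\end{equation}
take $(1,1)$ as the constant, and put
$$
E\rtimes M=\{(e,m)\in E\times M\colon e\leq[m]^+\}.
$$
This set with these operations is the {\em partial action product} of \cite[Subsection~6.2]{Kud}, in which $m$ acts by $e\mapsto[m]e[m]^{-1}$ on the idempotents $e\leq[m]^*$. We assume nothing about it in advance, not even that it is closed under the operations.

\begin{theorem}[Kudryavtseva {\cite[Theorem~6.7]{Kud}}]\label{th:main}
For every monoid $M$ and every set $R$ of admissible identities, $E(\FI_R(M))\rtimes M$ is a restriction monoid, and the map
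$$
\eta\colon\FR_R(M)\to E(\FI_R(M))\rtimes M,\qquad \eta(s)=(\psi(s^+),\pi(s)),
$$
is an isomorphism of restriction monoids.
\end{theorem}

Since $\eta\gen{m}=([m]^+,m)$ for all $m\in M$, this is the morphism denoted by $\eta_R$ in \cite{Kud}.

\section{Proof of the main result}\label{s:proof}

\subsection{The projections of $\FR_R(M)$}

\begin{proposition}\label{prop:proj}
The morphism $\psi$ restricts to an isomorphism of semilattices $P(F)\to E$.
\end{proposition}

\begin{proof}
{\em Injectivity.} Let $\alpha\colon F\to\mathcal{I}(P(F))$ be the morphism of Lemma~\ref{lem:munn}. Then $m\mapsto\alpha_{\gen{m}}$ is an $R$-premorphism to an inverse monoid, so it extends to a morphism $\theta\colon U\to\mathcal{I}(P(F))$. The morphisms $\theta\psi$ and $\alpha$ agree on the generators of $F$, whence
$$
\theta\psi=\alpha.
$$
As $\alpha$ is injective on $P(F)$, so is $\psi$.

{\em Surjectivity.} Let $Q=\psi(P(F))\subseteq E$. For $m\in M$ and $e\in P(F)$, \eqref{eq:conj} gives
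$$
[m]\psi(e)[m]^{-1}=\psi((\gen{m}e)^+)\in Q,\qquad [m]^{-1}\psi(e)[m]=\psi((e\gen{m})^*)\in Q.
$$
The elements $[m]$ and $[m]^{-1}$ generate $U$ as a monoid, so $uQu^{-1}\subseteq Q$ for all $u\in U$. Since $1\in Q$, every idempotent $f=f\cdot1\cdot f^{-1}$ of $U$ lies in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{lemma}\label{lem:below}
We have $s\leq\gen{\pi(s)}$ for all $s\in F$.
\end{lemma}

\begin{proof}
The inequality holds for the generators, and it holds for all projections because $\gen{1}=1$. If it holds for $s$ and $t$, then $st\leq\gen{\pi(s)}\gen{\pi(t)}\leq\gen{\pi(st)}$. So the elements satisfying it form a subalgebra containing the generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{lem:below}, each $s\in F$ satisfies
\begin{equation}\label{eq:normal}
s=s^+\gen{\pi(s)}\quad\text{and}\quad s^+\leq\gen{\pi(s)}^+.
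\end{equation}
Conversely, if $m\in M$ and $e\leq\gen{m}^+$, then $(e\gen{m})^+=e$ and $\pi(e\gen{m})=m$. Hence $s\mapsto(s^+,\pi(s))$ is a bijection from $F$ onto $\{(e,m)\in P(F)\times M\colon e\leq\gen{m}^+\}$. By Proposition~\ref{prop:proj}, $\psi$ is an order isomorphism $P(F)\to E$, and it takes $\gen{m}^+$ to $[m]^+$. It follows that $\eta$ is a bijection from $F$ onto $E\rtimes M$.

Let $\eta(s)=(e,m)$ and $\eta(t)=(f,n)$. Then $\psi(s)=e[m]$ by \eqref{eq:normal}, and $\psi(t^+)=f$. Using \eqref{eq:prod} and \eqref{eq:proj}, we get
\begin{align*}
\eta(st)&=(\psi((st^+)^+),mn)=((e[m]f)^+,mn)=(e([m]f)^+,mn),\\
\eta(s^*)&=((e[m])^*,1),\qquad \eta(s^+)=(e,1),\qquad \eta(1)=(1,1).
\end{align*}
These are the operations \eqref{eq:ops}. So $E\rtimes M$ is closed under them, and $\eta$ is an isomorphism of algebras. In particular, $E\rtimes M$ is a restriction monoid.
\end{proof}

\begin{remark}
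The map $u\mapsto D_u$ of \cite{Kud} can be recovered afterwards. For $u\in U$, let $D_u$ be the unique projection of $F$ with $\psi(D_u)=u^*$. Applying $\psi$ shows that
$$
D_1=1,\qquad D_{u[m]}=(D_u\gen{m})^*,\qquad D_{u[m]^{-1}}=(\gen{m}D_u)^+,
$$
which is the recursion used there. Moreover $\theta(u)^*=\alpha_{D_u}$, so $D_u$ is simply the greatest element of $\dom\theta(u)$. This explains why it does not depend on the word chosen to represent $u$.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:proj} uses only that $F$ and $U$ have the same presentation, read in restriction monoids and in inverse monoids, respectively. It therefore also proves the result of \cite[Section~4]{KLF} on the projections of a restriction monoid given by an arbitrary presentation. In the proof of Theorem~\ref{th:main}, admissibility is needed only for the existence of $\pi$.
\end{remark}

\section{Special cases}\label{s:special}

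We finish by deducing the embedding results of \cite[Theorem~8.3]{Kud} and \cite{FGG09}.

\begin{corollary}\label{cor:embed}
If $M$ is a submonoid of a group $G$, then $\psi$ is an embedding of $\FR_R(M)$ into $\FI_R(M)$ with image $\{e[m]\colon e\in E,\ m\in M\}$.
\end{corollary}

\begin{proof}
The inclusion $M\to G$ is an $R$-premorphism, so it extends to a morphism $\nu\colon U\to G$. Comparing values on generators, we see that $\nu\psi(s)=\pi(s)$ for all $s\in F$. Thus $\psi(s)$ determines $\eta(s)=(\psi(s)^+,\nu\psi(s))$, and hence determines $s$. The description of the image follows from \eqref{eq:normal} and Proposition~\ref{prop:proj}.
\end{proof}

\begin{example}
Let $M=A^*$, and let $R$ consist of the identity $x\cdot y=xy$, whose right-hand side is the single variable $xy\in X^*$. The $R$-premorphisms from $A^*$ are the monoid morphisms, and these correspond to arbitrary maps defined on $A$. Hence $F$ is the free restriction monoid $FR(A)$ and $U$ is the free inverse monoid $FI(A)$. Theorem~\ref{th:main} gives $FR(A)\simeq E(FI(A))\rtimes A^*$. Corollary~\ref{cor:embed} identifies $FR(A)$ with the submonoid of $FI(A)$ generated by $A$ and the idempotents, which is the theorem of Fountain, Gomes and Gould \cite{FGG09}.
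\end{example}

\end{document}
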